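\documentclass[reqno,11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{On the stability threshold of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
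Let $X$ be a complex abelian variety and let $L$ be an ample line bundle on $X$. The stability threshold $\delta(X,L)$ is an infimum over all divisors over $X$. We prove that it is computed by a valuation which is monomial in linear coordinates at the origin. For a principal polarisation we deduce the sharp bound $\delta\geq 2$ in every dimension, with equality exactly when there is an elliptic direct factor. We also prove that, at a very general point of any polarised manifold, the local stability threshold is an infimum over weighted blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ and let $L$ be an ample line bundle on $X$. Two numbers measure the singularities of the divisors in the linear systems $|L^k|$:
\begin{itemize}
\item the \emph{global log canonical threshold} $\alpha(X,L)$, which sees the most singular divisor;
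\item the \emph{stability threshold} $\delta(X,L)$ of \cite{FO,BJ}, which sees the most singular average over a basis of sections.
\end{itemize}
For $X$ Fano and $L=-K_X$, the second number detects K-stability. For any $L$, it is the optimal exponent in the Moser--Trudinger inequality for K\"ahler potentials in $c_1(L)$ \cite{Zha}.

The stability threshold is an infimum over all divisorial valuations, and it is seldom known when $n\geq3$. On a toric variety it is enough to test invariant valuations \cite{BJ}. An abelian variety is homogeneous, but it has no non-trivial invariant valuation, so this reduction is not available. For a principal polarisation the first threshold has been known for a long time.

\begin{thm}[\cite{Kol,EL}]\label{thm:KEL}
Every principally polarised abelian variety $(X,\Theta)$ has $\alpha(X,\Theta)=1$.
\end{thm}

Together with the general inequalities of \cite[Theorems A and D]{BJ}, this gives
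\begin{equation}\label{eq:old}
1+\frac1n\;\leq\;\delta(X,\Theta)\;\leq\;\frac{n+1}{\sqrt[n]{n!}}\;<\;\mathrm{e}.
\end{equation}
As $n$ grows, these bounds leave room for the whole interval $(1,\mathrm e)$.

\begin{prob}\label{prob}
Find the valuations that compute the stability threshold of a polarised abelian variety. For principal polarisations, find its least value and the varieties that attain it.
\end{prob}

We solve Problem \ref{prob} as follows; the precise statements are Theorems \ref{thm:gen}--\ref{thm:ppav}.

\begin{thm}\label{thm:intro}
The stability threshold of a polarised abelian variety is computed by a valuation which is monomial in linear coordinates at the origin. If the polarisation is principal, then $\delta\geq2$, with equality if and only if an elliptic curve splits off as a polarised direct factor.
\end{thm}

The first assertion rests on a Wronskian estimate. Vector fields that are logarithmic along a divisor $E$ do not decrease the order of vanishing along $E$. A Wronskian formed with them therefore bounds the total order of a basis of sections from above. We choose this Wronskian by giving weights to vector fields and optimising the weights. The same argument applies at a very general point of any polarised manifold. For the second assertion we reduce modulo $p$ and compare theta functions of level $p$ with functions on the kernel of Frobenius.

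\subsection*{Relation to \cite{AZ1,AZ2} and to other work}

The closest earlier results are due to Abban and Zhuang. They bound local stability thresholds from below by adjunction along flags \cite{AZ1}, and on surfaces of Picard number one by Seshadri constants \cite{AZ2}. Adjunction leads to a new infimum over all valuations in one dimension less. Our argument instead reduces the class of valuations, and loses nothing in any dimension.

Several of its ingredients are classical. Wronskians bound orders of vanishing in the theory of Weierstrass points \cite{SV}. Differentiation at a very general point is the method of \cite{EKL}. Weighted frames come from sub-Riemannian geometry \cite{Bel}, and the choice of optimal weights is modelled on \cite{Kem}. Jets along Frobenius powers of a maximal ideal were studied in \cite{MS}. Our equality case ends with an appeal to Nakamaye's theorem \cite{Nak}.

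\begin{rem}
We do not obtain a closed formula for every abelian variety: an optimisation over weighted flags in $\Lie X$ remains. Theorem \ref{thm:sym} carries it out when there is enough symmetry. On an arbitrary variety our result says nothing about special points. In particular, it does not decide the K-stability problems for Fano manifolds discussed in \cite{XZ,CDG}.
\end{rem}

\section{Setup}

\subsection{Notation}

Throughout, $X$ is a smooth complex projective variety of dimension $n\geq1$ and $L$ is ample. We write $V_k=H^0(X,L^k)$ and $N_k=\dim V_k$, and we regard sections as functions by trivialising $L$ locally. For $u\in\bbR^n$ and a finite set $I\subset\bbN^n$ we put
\[
|u|:=\sum_{i=1}^n u_i,\qquad u\cdot I:=\sum_{\alpha\in I}u\cdot\alpha .
\]
Inequalities between vectors are meant entry by entry.

\subsection{Stability thresholds}

Let $v$ be a real valuation of $\bbC(X)$, trivial on $\bbC$, with finite log discrepancy $A(v)$. Define
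\[
w_k(v):=\max\sum_{m=1}^{N_k}v(s_m),\qquad S(v):=\lim_{k\to\infty}\frac{w_k(v)}{kN_k},
\]
where the maximum runs over the bases $(s_m)$ of $V_k$. The number $\tau(v):=\sup\{v(s)/k: 0\neq s\in V_k,\ k\geq1\}$ is finite, and
\begin{equation}\label{eq:tail}
S(v)=\int_0^\infty F_v(t)\,dt,\qquad F_v(t):=\lim_{k\to\infty}\frac{\dim\{s\in V_k: v(s)\geq kt\}}{N_k},
\end{equation}
where the last limit exists for $t\neq\tau(v)$. The stability threshold is
\[
\delta(X,L):=\inf_v\frac{A(v)}{S(v)},
\]
with $v$ running over divisorial valuations. The local threshold $\delta_x(X,L)$ is the same infimum over the divisorial valuations whose centre, viewed as a closed subvariety, contains $x$. We will use the following facts.

\begin{thm}[{\cite[Sections 2--4 and 6]{BJ}}]\label{thm:BJ}\leavevmode
\begin{enumerate}
\item Every valuation with $A(v)<\infty$ satisfies $A(v)\geq\delta(X,L)\,S(v)$.
\item There are numbers $\epsilon_k\to0$, independent of $v$, with $w_k(v)\leq(1+\epsilon_k)\,kN_k\,S(v)$ for all large $k$.
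\item For the topology of pointwise convergence, $A$ is lower semicontinuous, the set $\{A\leq1\}$ is compact, and $S$ is continuous on this set.
\end{enumerate}
\end{thm}

\subsection{Monomial and linear valuations}

Let $\xi=(\xi_1,\dots,\xi_n)$ be vector fields which are regular near a point $x$ and form a basis of $T_xX$. Write $\xi^\alpha:=\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n}$. For $u\geq0$ and $0\neq h\in\cO_{X,x}$, set
\[
v_{\xi,u}(h):=\min\{u\cdot\alpha:(\xi^\alpha h)(x)\neq0\}.
\]
For a basis $(s_m)$ of $V_k$ and a set $I\subset\bbN^n$ with $N_k$ elements, set
\[
W_I(\xi):=\det\big(\xi^\alpha s_m\big)_{\alpha\in I,\,1\leq m\leq N_k}.
\]
From now on $I$ always denotes such a set. A change of basis multiplies $W_I(\xi)$ by a non-zero constant.

\begin{lem}\label{lem:mono}
The function $v_{\xi,u}$ is a valuation. If $u>0$, it is monomial with weights $u$ in suitable local coordinates at $x$, so that $A(v_{\xi,u})=|u|$, and
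\begin{equation}\label{eq:wk}
w_k(v_{\xi,u})=\min\{u\cdot I: W_I(\xi)(x)\neq0\}.
\end{equation}
\end{lem}

\begin{proof}
The map
\[
\Phi(h):=\big(\mathrm e^{y_1\xi_1}\cdots\mathrm e^{y_n\xi_n}h\big)(x)=\sum_\alpha(\xi^\alpha h)(x)\,\frac{y^\alpha}{\alpha!}
\]
is a ring homomorphism $\cO_{X,x}\to\bbC[[y]]$. It is an isomorphism on cotangent spaces, hence on completions, and $v_{\xi,u}$ is the pull-back of the monomial valuation with weights $u$. If $u>0$, choose $z_i\in\cO_{X,x}$ such that $\Phi(z_i)-y_i$ has order greater than $\max u_j/\min u_j$. Then $v_{\xi,u}$ is monomial in the $z_i$.

If $W_I(\xi)(x)\neq0$, some term of the determinant is non-zero at $x$. Hence $\sum_m v_{\xi,u}(s_m)\leq u\cdot I$ for every basis. Conversely, order $\bbN^n$ by weight, breaking ties arbitrarily, and choose a basis whose expansions have distinct lowest exponents. The set $I$ of these exponents gives equality.
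\end{proof}

If $u>0$ is rational, then $v_{\xi,u}$ is a multiple of the order along the exceptional divisor of a weighted blow-up of $x$.

\begin{defn}
Let $X$ be an abelian variety. A \emph{linear valuation} is a valuation $v_{\xi,u}$ at $x=0$, where $\xi$ is a basis of $\Lie X$, viewed as invariant vector fields, and $u\geq0$ is non-zero.
\end{defn}

Thus a linear valuation is monomial in linear coordinates on the universal cover. Its centre is the Zariski closure of $\exp\langle\xi_i:u_i=0\rangle$, which is an abelian subvariety.

\section{Main results}

We begin with an arbitrary polarised manifold, and then pass to abelian varieties.

\begin{thm}\label{thm:gen}
For $x$ outside a countable union of proper closed subsets of $X$,
\[
\delta_x(X,L)=\inf_E\frac{A(\ord_E)}{S(\ord_E)},
\]
where $E$ runs over the exceptional divisors of the weighted blow-ups of $x$, in all systems of local coordinates.
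\end{thm}

\begin{thm}\label{thm:lin}
Let $X$ be an abelian variety. Then $\delta(X,L)=\inf |u|/S(v_{\xi,u})$, where $v_{\xi,u}$ runs over the linear valuations with $u>0$. Moreover, there is a linear valuation, possibly with some zero weights, such that
\[
A(v_{\xi,u})=|u|=\delta(X,L)\,S(v_{\xi,u}).
\]
\end{thm}

With enough symmetry, the ordinary blow-up of the origin is optimal.

\begin{thm}\label{thm:sym}
Let $X$ be an abelian variety. Suppose that the automorphisms of $X$ which fix $0$ and the isomorphism class of $L$ act irreducibly on $\Lie X$. Then
\[
\delta(X,L)=\frac{n}{S(\ord_0)}.
\]
For example, let $C$ be an elliptic curve, let $X=\{x_0+\dots+x_n=0\}\subset C^{n+1}$, and let $L$ be the restriction of $\cO_C(0)^{\boxtimes(n+1)}$. Then $\delta(X,L)=2(n+1)/(n+3)$.
\end{thm}

\begin{thm}\label{thm:ppav}
Every principally polarised abelian variety $(X,\Theta)$ satisfies $\delta(X,\Theta)\geq2$. Equality holds if and only if $(X,\Theta)$ is the product of an elliptic curve and a principally polarised abelian variety of dimension $n-1\geq0$.
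\end{thm}

Theorem \ref{thm:intro} is the combination of Theorems \ref{thm:lin} and \ref{thm:ppav}. By \eqref{eq:old}, the threshold of a principal polarisation always lies in $[2,\mathrm e)$. We set up our two tools in Section \ref{sec:methods} and apply them in Sections \ref{sec:gen} and \ref{sec:ab}. Principal polarisations are treated in Section \ref{sec:ppav}.

\section{Computational methods}\label{sec:methods}

\subsection{Weighted frames and their Wronskians}

Let $\Omega$ be an algebraic closure of $\bbC(X)$ and let $T=\Der_\bbC\Omega$. A \emph{frame} is a basis $\xi$ of the $n$-dimensional $\Omega$-vector space $T$. Its structure functions $c_{ij}^l\in\Omega$ are given by $[\xi_i,\xi_j]=\sum_l c_{ij}^l\xi_l$. Each frame comes from a trivialisation of the tangent bundle of an affine variety $X'$ which is \'etale over $X$. We call such an $X'$ a \emph{chart} for $\xi$.

\begin{defn}
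A \emph{weighted frame} is a pair $(\xi,u)$, with $u>0$, such that $u_l\leq u_i+u_j$ whenever $c_{ij}^l\neq0$.
\end{defn}

Fix a weighted frame. Let $\cD=\bigoplus_\alpha\Omega\,\xi^\alpha$ be the ring of differential operators, and put
\[
T_a:=\bigoplus_{u_i\leq a}\Omega\,\xi_i,\qquad \cD_a:=\bigoplus_{u\cdot\alpha\leq a}\Omega\,\xi^\alpha .
\]
Define $T_{<a}$ and $\cD_{<a}$ with strict inequalities. Note that $[T_a,T_b]\subset T_{a+b}$.

\begin{lem}\label{lem:words}
Let $h_1,\dots,h_p\in\Omega$ and $a=u_{i_1}+\dots+u_{i_p}$. The operator $(h_1\xi_{i_1})\cdots(h_p\xi_{i_p})$ lies in $\cD_a$, and it is congruent to $h_1\cdots h_p\,\xi_{i_1}\cdots\xi_{i_p}$ modulo $\cD_{<a}$.
\end{lem}

\begin{proof}
Use induction on $p$. Moving a function to the left past $\xi_i$ creates one extra product, which has $p-1$ factors and weight $a-u_i<a$. This proves the congruence. Exchanging two adjacent fields in $\xi_{i_1}\cdots\xi_{i_p}$ creates products with $p-1$ factors and weight at most $a$. So the word can be put in order modulo $\cD_a$.
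\end{proof}

Let $G\subset\mathrm{GL}_n$ be the group of matrices with $g_{ij}=0$ whenever $u_i\neq u_j$. For $g\in G(\Omega)$, the fields $\eta_i=\sum_jg_{ij}\xi_j$ form a frame $\eta=g\xi$. The pair $(\eta,u)$ is again a weighted frame, with the same spaces $T_a$ and $\cD_a$. The terms of $[\eta_i,\eta_j]$ which involve derivatives of $g$ have weight $u_i$ or $u_j$. Hence
\begin{equation}\label{eq:bracket}
[\eta_i,\eta_j]\equiv\sum_{u_l=u_i+u_j}\gamma_{ij}^l(g)\,\eta_l \pmod{T_{<u_i+u_j}},
\end{equation}
where the $\gamma_{ij}^l$ are regular functions on $X'\times G$, for any chart $X'$. They are defined only when $u_l=u_i+u_j$.

Wronskians of least weight are likewise free of derivatives of $g$. Let $e\colon\cD\to\Omega^{N_k}$ be a surjective left $\Omega$-linear map, and let
\[
f:=\min\{u\cdot I:\det(e(\xi^\alpha))_{\alpha\in I}\neq0\}.
\]
For $u\cdot I=f$ and $g\in G(\bbC)$, put $\Delta_I(g):=\det(e((g\xi)^\alpha))_{\alpha\in I}$. This is a polynomial in the entries of $g$ with coefficients in $\Omega$, so it can be evaluated on $G(\Omega)$.

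\begin{lem}\label{lem:tensor}
Let $g\in G(\Omega)$, let $h_1,\dots,h_n\in\Omega$, and let $\theta_i\in T$ satisfy $\theta_i\equiv h_i\,(g\xi)_i$ modulo $T_{<u_i}$. If $u\cdot I=f$, then
\[
\det\big(e(\theta^\alpha)\big)_{\alpha\in I}=\Big(\prod_{\alpha\in I}h^\alpha\Big)\,\Delta_I(g).
\]
\end{lem}

\begin{proof}
By multilinearity, $\det(e(P_1),\dots,e(P_{N_k}))=0$ whenever $P_\mu\in\cD_{a_\mu}$ and $\sum a_\mu<f$. If $\sum a_\mu=f$, this determinant therefore depends only on the classes of the $P_\mu$ modulo $\cD_{<a_\mu}$. By Lemma \ref{lem:words}, the class of $\theta^\alpha$ is found by expanding $h^\alpha(g\xi)^\alpha$ as if the entries of $g$ were constant.
\end{proof}

\subsection{Logarithmic vector fields}

Let $X'$ be a chart for $\xi$ and let $v=\ord_E$ for a prime divisor $E$ over $X'$. Let $\cO$ be the valuation ring of $v$, with uniformiser $t$ and residue field $\kappa$. Let $\Lambda$ be the set of derivations of $\bbC(X')$ which preserve $\cO$ and $t\cO$. It is a Lie algebra and a free $\cO$-module, dual to the module of $1$-forms with logarithmic poles along $E$. Writing a function as a unit times a power of $t$, we see that
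\begin{equation}\label{eq:log}
v(\theta h)\geq v(h)\qquad\text{for all }\theta\in\Lambda,\ h\in\bbC(X').
\end{equation}
Every $\theta\in\Lambda$ maps the regular functions on $X'$ into $\cO$, so $\Lambda\subset\bigoplus_i\cO\xi_i$. The colength of this inclusion is the order of a volume form of $X'$ as a logarithmic form along $E$. That order is $A(v)$.

\begin{lem}\label{lem:lattice}
There are $g\in G(\cO)$, $\lambda\in\bbN^n$ and $\theta_1,\dots,\theta_n\in\Lambda$ such that
\begin{enumerate}
\item $|\lambda|=A(v)$;
\item $\theta_i\equiv t^{\lambda_i}(g\xi)_i$ modulo $T_{<u_i}$;
\item $\lambda_l\leq\lambda_i+\lambda_j$ whenever $\gamma_{ij}^l(g)$ is a unit of $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
For each weight $a$, let $\Lambda_a$ be the projection of $\Lambda\cap T_a$ to $\bigoplus_{u_i=a}\cO\xi_i$. The colengths of the $\Lambda_a$ add up to $A(v)$. The elementary divisor theorem, applied to each $a$, gives $g\in G(\cO)$ and $\lambda\in\bbN^n$ such that the fields $t^{\lambda_i}(g\xi)_i$ with $u_i=a$ form a basis of $\Lambda_a$. Lift them to elements $\theta_i\in\Lambda\cap T_a$. This proves (1) and (2).

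The bracket $[\theta_i,\theta_j]$ lies in $\Lambda\cap T_{u_i+u_j}$. By \eqref{eq:bracket}, its projection is $t^{\lambda_i+\lambda_j}\sum_l\gamma_{ij}^l(g)(g\xi)_l$. Hence $t^{\lambda_i+\lambda_j}\gamma_{ij}^l(g)\in t^{\lambda_l}\cO$, which proves (3).
\end{proof}

\section{Very general points: proof of Theorem \ref{thm:gen}}\label{sec:gen}

Fix a large $k$ and a basis $(s_m)$ of $V_k$, and use a rational section of $L$ to embed $V_k$ in $\bbC(X)$. In this section we take
\[
e(P):=(Ps_m)_{m}.
\]
By Lemma \ref{lem:mono} the map $e$ is surjective, so it is surjective on the operators of order at most $d$, for some $d$. For a weighted frame, put
\[
f(\xi,u):=\min\{u\cdot I:W_I(\xi)\neq0\text{ in }\Omega\}.
\]
Then $f(\xi,u)\leq N_kd\,|u|$, and so
\[
b_k:=\sup_{(\xi,u)}\frac{f(\xi,u)}{|u|}
\]
is finite.

\subsection{The optimal weights}

\begin{lem}\label{lem:opt}
There is a weighted frame $(\xi,u)$ with the following property. Let $g\in G(\Omega)$, and let $\lambda\in\bbR^n_{\geq0}$ satisfy $\lambda_l\leq\lambda_i+\lambda_j$ whenever $\gamma_{ij}^l(g)\neq0$. Then there is a set $I$ with
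\begin{equation}\label{eq:opt}
u\cdot I=f(\xi,u),\qquad\Delta_I(g)\neq0,\qquad\lambda\cdot I\leq(b_k+1)\,|\lambda|.
\end{equation}
\end{lem}

\begin{proof}
Consider
\[
\Psi(\xi,u):=f(\xi,u)-(b_k+1)|u|
\]
on the weighted frames with $u\geq(1,\dots,1)$. There are such weighted frames, since $u=(1,\dots,1)$ is allowed for any $\xi$. We first show that $\Psi$ has a maximum.

As $\Psi\leq-|u|$, we may restrict to $|u|\leq R$ for some $R$. A set $I$ which computes $f(\xi,u)$ then satisfies $\sum_{\alpha\in I}|\alpha|\leq b_kR$, so it belongs to a fixed finite list. To a frame we attach two data: which $c_{ij}^l$ vanish, and which $W_I(\xi)$ in the list vanish. These data determine the compact polytope of allowed weights and the continuous function $\Psi(\xi,\cdot)$ on it. They take finitely many values, so the maximum is attained, say at $(\xi,u)$.

Now take $g$ and $\lambda$ as in the statement, and put $\eta=g\xi$. Then $f(\eta,u)=f(\xi,u)$, because the spaces $\cD_a$ are the same. For small $\epsilon>0$, the pair $(\eta,u+\epsilon\lambda)$ is a weighted frame. Indeed, the strict inequalities $u_l<u_i+u_j$ persist, and the equalities are covered by \eqref{eq:bracket} and the hypothesis on $\lambda$.

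If $u\cdot I=f(\xi,u)$, then $W_I(\eta)=\Delta_I(g)$ by Lemma \ref{lem:tensor}. Since the numbers $u\cdot I$ form a discrete set and $\lambda\geq0$, for small $\epsilon$ we have
\[
f(\eta,u+\epsilon\lambda)=f(\xi,u)+\epsilon\min\{\lambda\cdot I:u\cdot I=f(\xi,u),\ \Delta_I(g)\neq0\}.
\]
The inequality $\Psi(\eta,u+\epsilon\lambda)\leq\Psi(\xi,u)$ now gives \eqref{eq:opt}.
\end{proof}

\subsection{The estimate for an arbitrary divisor}

\begin{prop}\label{prop:gen}
There is a dense open set $U_k\subset X$ such that $w_k(v)\leq(b_k+1)A(v)$ for every divisorial valuation $v$ whose centre meets $U_k$.
\end{prop}

\begin{proof}
Take $(\xi,u)$ from Lemma \ref{lem:opt}. Choose a chart $X'$ on which our rational section of $L$ is regular and nowhere zero. The functions $\gamma_{ij}^l$, and the functions $\Delta_I$ with $u\cdot I=f(\xi,u)$, are finitely many regular functions on $X'\times G$. Divide $X'\times G$ into locally closed strata according to which of them vanish. After shrinking $X'$, each non-empty stratum dominates $X'$. Let $U_k$ be the image of $X'$ in $X$.

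Let $v=\ord_E$ have centre meeting $U_k$. Since $X'\to U_k$ is \'etale and surjective, $v$ extends to the order along a prime divisor over $X'$ with the same log discrepancy. Take $g,\lambda,\theta$ from Lemma \ref{lem:lattice}.

Reducing modulo $t$, we obtain a $\kappa$-point of $X'\times G$. Its stratum dominates $X'$, so it contains a point $g'\in G(\Omega)$ over the generic point of $X'$. One of our functions is non-zero at $g'$ exactly when its value at $g$ is a unit of $\cO$. By Lemma \ref{lem:lattice}(3), we may apply Lemma \ref{lem:opt} to $g'$ and $\lambda$. We get a set $I$ with $u\cdot I=f(\xi,u)$, with $\Delta_I(g)$ a unit, and with $\lambda\cdot I\leq(b_k+1)A(v)$. By Lemma \ref{lem:tensor},
\[
\det(\theta^\alpha s_m)_{\alpha\in I,\,m}=t^{\lambda\cdot I}\,\Delta_I(g).
\]
The valuation of the left side does not depend on the basis $(s_m)$. By \eqref{eq:log} it is at least $\sum_mv(s_m)$. Hence $w_k(v)\leq\lambda\cdot I$.
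\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For each large $k$, choose a weighted frame $(\xi,u)$ with $f(\xi,u)\geq(b_k-1)|u|$. We may take $u$ rational, because the allowed weights are defined by rational linear inequalities and $f(\xi,\cdot)$ is continuous. Shrink $U_k$ so that it lies in the image of a chart for this frame, on which the rational section of $L$ is regular and nowhere zero.

Let $x\in\bigcap_kU_k$, and let $\beta$ be the supremum of $S/A$ over the weighted blow-ups of $x$. An \'etale map identifies completed local rings. So, at a point of the chart over $x$, the valuation $v_{\xi,u}$ is a multiple of one given by a weighted blow-up of $x$. By \eqref{eq:wk} and Theorem \ref{thm:BJ}(2),
\[
(b_k-1)|u|\leq f(\xi,u)\leq w_k(v_{\xi,u})\leq(1+\epsilon_k)\,kN_k\,\beta\,|u|.
\]
Thus $\limsup b_k/(kN_k)\leq\beta$. Proposition \ref{prop:gen} now gives $S(v)\leq\beta A(v)$ for every divisorial $v$ whose centre contains $x$. Hence $\delta_x(X,L)\geq1/\beta$. The opposite inequality holds by definition.
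\end{proof}

\section{Abelian varieties: proof of Theorems \ref{thm:lin} and \ref{thm:sym}}\label{sec:ab}

Let $X$ be an abelian variety. Invariant vector fields commute, so a basis $\xi$ of $\Lie X$ and any $u>0$ form a weighted frame. We will use only these frames. To do so we move the origin to the generic point of a valuation, at the price of replacing $k$ by $k+2$.

\subsection{Translating the origin}

\begin{prop}\label{prop:ab}
Let $v_{\xi,u}$ be a linear valuation with $u>0$, let $f=w_k(v_{\xi,u})$, and let $b\in\bbR$. Suppose that for all $g\in G(\bbC)$ and $\lambda\in\bbR^n_{\geq0}$ there is a set $I$ with
\begin{equation}\label{eq:ss}
u\cdot I=f,\qquad W_I(g\xi)(0)\neq0,\qquad\lambda\cdot I\leq b\,|\lambda|.
\end{equation}
Then every divisorial valuation $v$ satisfies
\begin{equation}\label{eq:ab}
w_{k+2}(v)\leq b\,A(v)+(N_{k+2}-N_k)(k+2)\,\tau(v).
\end{equation}
\end{prop}

\begin{proof}
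Let $v=\ord_E$ and let $x_0$ be a closed point of its centre. Let $d\colon X\times X\to X$ be the map $(x,z)\mapsto z-x$, and put
\[
M:=p_2^*L^{k+2}\otimes d^*L^{-k}.
\]
The restriction of $M$ to a fibre $\{x\}\times X$ is a translate of $L^2$. It is therefore globally generated and has no higher cohomology. By base change, there are an affine neighbourhood $X'$ of $x_0$ and a section $\sigma$ of $M$ on $X'\times X$ with no zero on the diagonal. We may assume that $L$ is trivial on $X'$.

Let $(s_m)$ be a basis of $V_k$, and let $(r_j)$ be a basis of $V_{k+2}$ with $\sum_jv(r_j)=w_{k+2}(v)$. Then
\begin{equation}\label{eq:transl}
\sigma(x,z)\,s_m(z-x)=\sum_ja_{mj}(x)\,r_j(z)
\end{equation}
for regular functions $a_{mj}$ on $X'$. Trivialising $L$ on $X'$ and near $0$, we read \eqref{eq:transl} as an identity of functions near the diagonal. Define
\[
e(P):=\Big(\sum_ja_{mj}\,P(r_j)\Big)_m\in\Omega^{N_k}.
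\]
Let $\eta=g\xi$ with $g\in G(\bbC)$. Apply $\eta^\alpha$ to \eqref{eq:transl} in the variable $z$, and then set $z=x$. The Leibniz rule gives
\[
e(\eta^\alpha)=\sigma(x,x)\,\big((\eta^\alpha s_m)(0)\big)_m+\sum_{\alpha'\leq\alpha,\ \alpha'\neq\alpha}h_{\alpha\alpha'}(x)\,\big((\eta^{\alpha'}s_m)(0)\big)_m
\]
for some functions $h_{\alpha\alpha'}$. By \eqref{eq:wk}, the determinant $\det(e(\eta^\alpha))_{\alpha\in I}$ vanishes when $u\cdot I<f$. When $u\cdot I=f$ it equals
\[
\Delta_I(g)=\sigma(x,x)^{N_k}\,Q_I(g),\qquad Q_I(g):=W_I(g\xi)(0).
\]
Here $Q_I$ is a polynomial in $g$ with complex coefficients. In particular $e$ is surjective, and the number called $f$ in Section \ref{sec:methods} is the present $f$.

Now take $g\in G(\cO)$, $\lambda$ and $\theta$ from Lemma \ref{lem:lattice}. By the Nullstellensatz there is a $g'\in G(\bbC)$ at which exactly the same $Q_I$ vanish as at the reduction of $g$ in $G(\kappa)$. Apply \eqref{eq:ss} to $g'$ and $\lambda$. We get a set $I$ for which $\Delta_I(g)$ is a unit of $\cO$, and Lemma \ref{lem:tensor} gives
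\[
v\big(\det(e(\theta^\alpha))_{\alpha\in I}\big)=\lambda\cdot I\leq b\,A(v).
\]
On the other hand $v(a_{mj})\geq0$. By the Cauchy--Binet formula and \eqref{eq:log}, the left side is at least the sum of the $N_k$ smallest numbers $v(r_j)$. Each of the other $N_{k+2}-N_k$ numbers $v(r_j)$ is at most $(k+2)\tau(v)$.
\end{proof}

The last term of \eqref{eq:ab} is $O(k^n)$, while $kN_k$ has order $k^{n+1}$. So this term does not contribute to $S(v)$.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $\beta$ and $b_k$ be the suprema of $S(v_{\xi,u})/|u|$ and of $w_k(v_{\xi,u})/|u|$ over the linear valuations with $u>0$. By Theorem \ref{thm:BJ}, we have $\beta\leq1/\delta(X,L)$ and $b_k\leq(1+\epsilon_k)kN_k\beta$.

Maximise $w_k(v_{\xi,u})-(b_k+1)|u|$ over the bases $\xi$ of $\Lie X$ and the weights $u\geq(1,\dots,1)$. By \eqref{eq:wk}, the proof of Lemma \ref{lem:opt} applies, with $W_I(\xi)(0)$ in place of $W_I(\xi)$, with $g\in G(\bbC)$, and with all $c_{ij}^l=0$. It shows that the maximum is attained, and that a maximiser satisfies \eqref{eq:ss} with $b=b_k+1$. Divide \eqref{eq:ab} by $kN_k$ and let $k\to\infty$. This gives $S(v)\leq\beta A(v)$ for all divisorial $v$. Hence $\delta(X,L)=1/\beta$.

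For the second assertion, choose linear valuations $v_j=v_{\xi^{(j)},u^{(j)}}$ with $u^{(j)}>0$, $|u^{(j)}|=1$ and $S(v_j)\to\beta$. A linear valuation depends only on the filtration of $\Lie X$ by weight, so we may take the $\xi^{(j)}$ orthonormal for a fixed Hermitian metric. After passing to a subsequence, $(\xi^{(j)},u^{(j)})\to(\xi,u)$. The condition $(\xi^\alpha h)(0)\neq0$ is open in $\xi$, and therefore
\[
\limsup_j v_j(h)\leq v_{\xi,u}(h)\qquad(h\in\cO_{X,0}).
\]
By Theorem \ref{thm:BJ}(3), the $v_j$ have a cluster point $v$ with $S(v)=\beta$. Since $0\leq v\leq v_{\xi,u}$ on $\cO_{X,0}$, we get $S(v_{\xi,u})\geq\beta$.

Finally, $v_{\xi,u}$ is the pointwise limit of $v_{\xi,u+(\epsilon,\dots,\epsilon)}$ as $\epsilon\to0$, so $A(v_{\xi,u})\leq1$. By Theorem \ref{thm:BJ}(1), both inequalities are equalities.
\end{proof}

\subsection{The symmetric case}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
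Let $J_j\subset\mathrm{Sym}^j(\Lie X)^*$ be the space of leading forms of degree $j$ at $0$ of sections in $V_k$. Then $f:=w_k(\ord_0)=\sum_jj\dim J_j$. The line
\[
\bigotimes_j\det J_j\;\subset\;\bigotimes_j\bigwedge\nolimits^{\dim J_j}\mathrm{Sym}^j(\Lie X)^*
\]
is fixed by a group which acts irreducibly on $\Lie X$. If it were unstable for $\mathrm{SL}(\Lie X)$, its stabiliser would lie in a proper parabolic subgroup \cite[Corollary 3.5]{Kem}. So it is semistable.

Fix a basis $\eta$ of $\Lie X$. A non-zero Pl\"ucker coordinate of this line, in the monomial basis dual to $\eta$, gives a set $I$ with $\sum_{\alpha\in I}|\alpha|=f$. For this set $W_I(\eta)(0)\neq0$, since the matrix is block triangular in a basis adapted to $\ord_0$. Apply the Hilbert--Mumford criterion to the weights $\lambda_i-|\lambda|/n$. It gives \eqref{eq:ss} with $u=(1,\dots,1)$ and $b=f/n$. Letting $k\to\infty$ in \eqref{eq:ab}, we find $S(v)\leq S(\ord_0)A(v)/n$. As $A(\ord_0)=n$, this proves the formula.

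In the example, the symmetric group $\mathfrak S_{n+1}$ acts irreducibly on $\Lie X$. The quotient of $X$ is the linear system $|(n+1)\cdot0|\cong\bbP^n$ on $C$, and $L$ is the pull-back of $\cO(1)$. Use a linear coordinate on the universal cover of $C$, and let $\vartheta(z)=z+O(z^3)$ be an odd theta function. The quotient map sends $x$ to the theta function $\prod_i\vartheta(z-x_i)$.

The coefficient of $z^{n+1-j}$ in this product is a section of $\cO(1)$. For $j=0,2,3,\dots,n+1$, its leading form at $x=0$ is, up to sign, the $j$-th elementary symmetric function of the $x_i$. For $j\geq2$ these forms are algebraically independent on $\{\sum x_i=0\}$. Hence the $n+1$ sections are homogeneous coordinates on $\bbP^n$, and $\ord_0$ is monomial in them, with weights $0,2,3,\dots,n+1$.

Volumes of divisors are multiplied by the degree under a finite pull-back. Applied to the quotient map of $\mathrm{Bl}_0X$, this shows that \eqref{eq:tail} may be computed from invariant sections. Thus $S(\ord_0)$ is the mean of the weights, which is $n(n+3)/(2(n+1))$.
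\end{proof}

\section{Principal polarisations: proof of Theorem \ref{thm:ppav}}\label{sec:ppav}

Let $L=\Theta$ be a principal polarisation, so that $N_k=k^n$. For $u\geq0$ non-zero, put
\[
C_u(t):=\vol\{\alpha\in[0,1]^n:u\cdot\alpha\geq t\}.
\]
This function is continuous in $(u,t)$, and $\int_0^\infty C_u(t)\,dt=|u|/2$.

\subsection{Comparison with the cube}

\begin{lem}\label{lem:frob}
Let $(Y,\Theta)$ be a principally polarised abelian variety over an algebraically closed field of characteristic $p>2$, and let $y_1,\dots,y_n$ be local coordinates at $0$. No non-zero section of $\Theta^{p-2}$ has its germ at $0$ in the ideal $(y_1^p,\dots,y_n^p)$.
\end{lem}

\begin{proof}
Let $\phi\colon Y\to Y'$ be the relative Frobenius, and let $\Theta'$ be the Frobenius twist of $\Theta$. Then $\Theta'$ is principal, $\phi^*\Theta'=\Theta^p$, and the scheme $\phi^{-1}(0)$ is defined by $(y_1^p,\dots,y_n^p)$.

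The vector bundle $\phi_*\cO_Y$ is isomorphic to all its translates. By \cite[Theorem 4.17]{Muk}, such a bundle has a filtration whose quotients are line bundles $P_i\in\Pic^0(Y')$. For $P\in\Pic^0(Y')$, each $\Theta'\otimes P\otimes P_i$ has a one-dimensional space of sections. If $P$ is general, none of these finitely many sections vanishes at $0$. By induction along the filtration, evaluation at $0$ is then injective on $H^0(Y',\Theta'\otimes P\otimes\phi_*\cO_Y)$. In other words, $H^0(Y,\Theta^p\otimes\phi^*P)$ restricts injectively to $\phi^{-1}(0)$.

The line bundle $\Theta^2\otimes\phi^*P$ is globally generated. Multiplying by a section of it which is non-zero at $0$ gives the claim.
\end{proof}

\begin{prop}\label{prop:cube}
Every linear valuation $v=v_{\xi,u}$ satisfies $F_v(t)\leq C_u(t)$ for $t\neq\tau(v)$.
\end{prop}

\begin{proof}
Increasing the weights increases $v$, so by continuity of $C_u$ we may assume $u>0$. By Lemma \ref{lem:mono}, $v$ is then monomial in algebraic local coordinates $y_1,\dots,y_n$.

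Spread out $X$, $\Theta$, the $y_i$ and a trivialisation of $\Theta$ near $0$ over a finitely generated subring $R\subset\bbC$. We obtain a principally polarised abelian scheme, and we may assume that the $y_i$ generate the ideal of its zero section near that section. For all $k\geq1$, the sections of $\Theta^k$ form a projective $R$-module of rank $k^n$, whose formation commutes with base change.

Taking the Taylor coefficients of weight less than $kt$ is a linear map on this module. The dimension of its kernel can only grow under specialisation. For every large prime $p$, the ring $R$ has a geometric point of characteristic $p$. At such a point, with $k=p-2$, Lemma \ref{lem:frob} embeds the kernel into the span of the monomials $y^\alpha$ with $u\cdot\alpha\geq kt$ and all $\alpha_i<p$. So over $\bbC$ we have
\[
\dim\{s\in V_{k}:v(s)\geq kt\}\leq\#\{\alpha\in\{0,\dots,p-1\}^n:u\cdot\alpha\geq kt\},\qquad k=p-2.
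\]
Divide by $k^n$ and let $p\to\infty$.
\end{proof}

By \eqref{eq:tail}, every linear valuation has $S(v_{\xi,u})\leq|u|/2$. Theorem \ref{thm:lin} therefore gives
\[
\delta(X,\Theta)\geq2.
\]

\subsection{The case of equality}

Suppose first that $(X,\Theta)$ is the product of an elliptic curve and $(X_1,\Theta_1)$. The order $v$ along $\{0\}\times X_1$ has $A(v)=1$ and $F_v(t)=1-t$ for $0\leq t<1$. So $S(v)=1/2$ and $\delta(X,\Theta)=2$.

For the converse we need the behaviour of $F_v$ near $t=0$.

\begin{lem}\label{lem:small}
Let $B\subset X$ be an abelian subvariety of codimension $c\geq1$. Let $v$ be the linear valuation with weight zero on $\Lie B$ and positive weights $u_1,\dots,u_c$ on a basis of a complement. For all small $t>0$,
\[
1-F_v(t)=\chi(\Theta|_B)\,\frac{t^c}{c!\,u_1\cdots u_c}.
\]
\end{lem}

\begin{proof}
The ideal $\mathfrak a=\{v\geq kt\}$ is pulled back from an ideal of $X/B$ which is supported at $0$ and has colength $\ell=\#\{\alpha\in\bbN^c:\sum u_i\alpha_i<kt\}$. It contains $I_B^m$ for $m=\lceil kt/\min_{i\leq c} u_i\rceil$. Both $\cO_X/\mathfrak a$ and $\mathfrak a/I_B^m$ are successive extensions of copies of $\cO_B$. So their twists by $\Theta^k$ have no higher cohomology, and
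\[
h^0(\Theta^k\otimes\cO_X/\mathfrak a)=\ell\,k^{n-c}\chi(\Theta|_B).
\]
For $t$ small and $k$ large, Kodaira vanishing on $\mathrm{Bl}_BX$ gives $H^1(\Theta^k\otimes I_B^m)=0$. Hence $V_k$ maps onto $H^0(\Theta^k\otimes\cO_X/\mathfrak a)$, and the formula follows.
\end{proof}

Assume that $\delta(X,\Theta)=2$. By Theorem \ref{thm:lin}, there is a linear valuation $v=v_{\xi,u}$ with $A(v)=|u|$ and $S(v)=|u|/2$. Proposition \ref{prop:cube} then forces
\begin{equation}\label{eq:equal}
F_v(t)=C_u(t)\qquad\text{for almost all }t.
\end{equation}
Let $u_1\leq\dots\leq u_q$ be the non-zero weights. We have
\begin{equation}\label{eq:corner}
1-C_u(t)\leq\frac{t^q}{q!\,u_1\cdots u_q},\qquad\text{with equality if and only if }t\leq u_1.
\end{equation}

\emph{Step 1: the weight zero directions form an abelian subvariety.} Let $B$ be the centre of $v$ and let $c$ be its codimension. As $\Lie B$ contains the fields of weight zero, $c\leq q$. Izumi's inequality $v\leq A(v)\ord_B$ on $\cO_{X,B}$ \cite[Proposition 5.10]{JM} gives
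\[
1-F_v(t)\geq1-F_{\ord_B}\big(t/A(v)\big).
\]
By Lemma \ref{lem:small}, the right side is a positive multiple of $t^c$ for small $t$. Comparing with \eqref{eq:equal} and \eqref{eq:corner}, we get $c=q$. So $\Lie B$ is spanned by the fields of weight zero.

\emph{Step 2: this subvariety splits off.} Lemma \ref{lem:small} now applies to $v$ itself, and \eqref{eq:equal} and \eqref{eq:corner} give $\chi(\Theta|_B)=1$. An abelian subvariety on which $\Theta$ is principal is a polarised direct factor \cite[Section 12.1]{BL}. Thus $(X,\Theta)\cong(B,\Theta|_B)\times(X_1,\Theta_1)$, and $v$ is pulled back from a linear valuation $v_1$ on $X_1$ with weights $u_1,\dots,u_q$. By the K\"unneth formula, $F_v=F_{v_1}$.

\emph{Step 3: the other factor has Seshadri constant one.} Let $\varepsilon$ be the Seshadri constant of $\Theta_1$ at $0$. For $\varepsilon'<\varepsilon$ and $k$ large, $\Theta_1^k$ separates jets of order $\lceil\varepsilon'k\rceil$ at $0$ \cite[Theorem 5.1.17]{Laz}. A monomial of weight less than $kt$ has degree less than $kt/u_1$. Hence
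\[
1-F_{v_1}(t)=\frac{t^q}{q!\,u_1\cdots u_q}\qquad\text{for }0<t<\varepsilon u_1 .
\]
By \eqref{eq:equal} and \eqref{eq:corner}, this is possible only if $\varepsilon\leq1$. Nakamaye's theorem \cite[Theorem 1.1]{Nak} says that a polarised abelian variety has Seshadri constant at least one, with equality only if it has an elliptic curve of degree one as a polarised direct factor. So $(X_1,\Theta_1)$, and with it $(X,\Theta)$, has such a factor. This completes the proof of Theorem \ref{thm:ppav}.\qed

\end{document}
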